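\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\co}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fP}{\mathfrak P}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\Nm}{\operatorname{Nm}}

\title{Universality lifting from a varying base field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kala, Kim, and Lee proved that a fixed totally real field $F$ has only finitely many totally real extensions $K$ of a given degree with a universal quadratic form defined over $F$. We let $F$ vary. For Galois extensions with such a form, we bound the norm of the relative discriminant in terms of $[K:\Q]$ alone. For arbitrary extensions with principal differents, we show that such a form exists if and only if $K/F$ is unramified, apart from finitely many pairs $(F,K)$ in each degree.
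\end{abstract}

\maketitle

\section{Introduction}

A totally positive definite quadratic form over a totally real number field $K$ is \emph{universal} if it represents every totally positive integer of $K$. Such forms always exist, but their ranks and coefficients are strongly constrained. The classical example is Siegel's theorem \cite{Si} that a sum of squares can be universal only over $\Q$ and $\Q(\sqrt5)$. Concerning ranks, Kala--Kominers--Oller--Yatsyna \cite{KKOY} recently determined all fields with a universal classical ternary form. This article concerns the coefficients.

Let us say that an extension $K/F$ of totally real number fields \emph{lifts} if there is a totally positive definite $\co_F$-lattice $L$ for which $L\otimes\co_K$ is universal.

\medskip
\textbf{Lifting problem.} \emph{Which extensions $K/F$ lift?}
\medskip

Over $F=\Q$, Kala--Yatsyna \cite{KY1} showed that $\Q(\sqrt5)$ is the only quadratic example, and found the cubic example $\Q(\zeta_7+\zeta_7^{-1})$. Kim--Lee \cite{KL} treated all cubic and biquadratic fields, and Kala--Yatsyna \cite{KY3} all fields of degree at most $5$. Over a general base, Kala--Yatsyna \cite{KY2} proved that there are finitely many $K$ once $F$, $L$, and $[K:F]$ are fixed. The main theorem of Kala--Kim--Lee \cite[Theorem 1.1]{KKL} removes the dependence on $L$. By Hermite's theorem, it is equivalent to a bound
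\begin{equation}\label{eq:KKL}
\Nm\Delta_{K/F}\le C(F,[K:F])
\end{equation}
for the norm of the relative discriminant of every extension that lifts.

\medskip

Our first theorem removes the dependence on the base field from \eqref{eq:KKL} for all Galois extensions.

\begin{thm}\label{thm:A}
For every $N$ there is a constant $C_1(N)$ such that every Galois extension $K/F$ that lifts and has $[K:\Q]\le N$ satisfies
\[\Nm\Delta_{K/F}\le C_1(N).\]
\end{thm}

Equivalently, $D_K\le C_1(N)D_F^{[K:F]}$. This is optimal up to the constant: every extension satisfies $D_K\ge D_F^{[K:F]}$, and every unramified extension lifts (Proposition \ref{prop:unr}). The theorem is proved in Section \ref{sec:gal}. When the ramification is large, we rescale the Minkowski space so that $\co_F$ becomes dense, while a congruence modulo the ramified primes turns into a condition on a fixed linear form. Lifting then forces a piecewise linear function to be constant, and we find a place where it is not.

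For quadratic extensions the argument is simpler and gives an explicit constant, as we show in Section \ref{sec:quad}.

\begin{thm}\label{thm:B}
Let $F$ be a totally real field of degree $n$. Every quadratic extension $K/F$ that lifts satisfies
\[\Nm\Delta_{K/F}<(100\,n^3\,2^n)^{4n}.\]
The number of these extensions lies between $|\mathrm{Cl}_F[2]|-1$ and $C(n)\,|\mathrm{Cl}_F[2]|$.
\end{thm}

It is natural to ask next whether only finitely many ramified extensions lift, even as $F$ varies. We prove this for extensions of any degree, Galois or not, under a condition on the differents.

\begin{thm}\label{thm:C}
For every $N$ there is an effectively computable constant $C_2(N)$ with the following property. Let $F\subseteq K$ be totally real fields with $[K:\Q]\le N$ and $D_K>C_2(N)$, and assume one of the following:
\begin{enumerate}
\item the differents $\fd_F$ and $\fd_{K/F}$ are principal;
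\item $K$ has class number $1$;
\item $[K:F]=2$ and the ideal $\Delta_{K/F}\fd_F$ is principal.
\end{enumerate}
Then $K/F$ lifts if and only if it is unramified.
\end{thm}

The proof is in Section \ref{sec:princ}. Principal codifferents were already used for the lifting problem in \cite{KY1}. The integrality condition that we exploit generalizes the one used for $F(\sqrt5)/F$ in \cite[Theorem 6.6]{KKL}.

\begin{cor}\label{cor:D}
\leavevmode
\begin{enumerate}
\item For every $n$, only finitely many quadratic extensions $K/F$ lift as $F$ runs over all totally real fields of degree $n$ and class number $1$.
\item Only finitely many totally real Galois quartic fields lift over a quadratic subfield.
\end{enumerate}
\end{cor}

Kala--Kim--Lee \cite[Conjecture 5.8]{KKL} conjectured that no quadratic extension lifts over a real quadratic field of class number $1$ and discriminant greater than $56$. Part (1) proves this for all sufficiently large discriminants, together with its analogue in every degree. Part (2) extends the finiteness in \cite[Theorem 1.3]{KKL} over real quadratic fields $F$, which covers $K=F(\sqrt e)$ when $F$ and $\Q(\sqrt e)$ have coprime discriminants.

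\medskip

These results suggest that in each degree only finitely many ramified extensions lift, with no further hypothesis. We do not prove this. In particular, we do not know whether Theorem \ref{thm:A} holds for all non-Galois extensions, and we do not obtain the exact threshold $56$.

\section{Preliminaries}

\subsection{Notation and terminology}
Throughout, $F\subseteq K$ are totally real number fields, $n=[F:\Q]$, and in the proofs $N=[K:\Q]$. We write $D_K$ for the discriminant, $\fd_K$ and $\fd_{K/F}$ for the absolute and relative differents, and $\Nm$ for the absolute norm. Thus
\[\Nm\Delta_{K/F}=\Nm\fd_{K/F}=D_K/D_F^{[K:F]}.\]
If a prime $\fP$ of $K$ has ramification index $e$ over $F$, then by \cite[III.2.6]{Ne}
\begin{equation}\label{eq:diff}
v_\fP(\fd_{K/F})\le e-1+v_\fP(e).
\end{equation}

We regard $K$ as a subset of $\R^N$ by means of its embeddings, and write $\alpha\preceq\beta$ for inequality in all coordinates. The totally positive integers form the set $\co_K^+$. A fractional ideal $\fa$ is a lattice of covolume $\det\fa=\Nm\fa\cdot\sqrt{D_K}$, and its dual lattice is $\fa^\vee=\fa^{-1}\fd_K^{-1}$. For $\xi\in K^\times$, we denote by $|\xi|$ the diagonal map that multiplies the coordinate $\sigma$ by $|\sigma(\xi)|$. The symbol $\|x\|$ is the maximum norm, and $\langle t\rangle$ is the distance from $t\in\R$ to $\Z$.

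An \emph{$\co_F$-lattice} is a finitely generated torsion-free $\co_F$-module $L$ with a totally positive definite quadratic map $Q:L\to\co_F$. Its bilinear form $B$ satisfies $B(v,v)=Q(v)$, so $2B$ takes values in $\co_F$. If $K/F$ lifts, then so does $K/F'$ for every intermediate field $F'$.

\subsection{Geometry of numbers}
We use Minkowski's two theorems \cite{Ca} and the following facts about a lattice $\Lambda$ in an $N$-dimensional space. The implied constants depend only on $N$.
\begin{itemize}
\item A symmetric convex body $\cB$ contains $\gg\operatorname{vol}\cB/\det\Lambda$ points of $\Lambda$ \cite[Chapter III]{Ca}.
\item It contains $\ll\prod_j(1+1/\lambda_j)$ points of $\Lambda$, where the $\lambda_j$ are the successive minima of $\Lambda$ with respect to $\cB$ \cite{BHW}.
\item (Transference.) If all nonzero vectors of the dual lattice have length at least $T$, then the covering radius of $\Lambda$ is $\ll1/T$ \cite{Ba}.
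\end{itemize}

The next two lemmas are a form of Gaussian elimination with pivoting.

\begin{lem}\label{lem:pivot}
Let $W_1\subset\dots\subset W_r$ be subspaces of $\R^n$ or of $\CC^n$ with $\dim W_j=j$. There are distinct indices $i_1,\dots,i_r$ such that for all $j\le r$ and $t=(t_1,\dots,t_j)$, some $w\in W_j$ satisfies $(w_{i_1},\dots,w_{i_j})=t$ and $\|w\|\le2^n\|t\|$.
\end{lem}

\begin{proof}
Successively choose $u_j\in W_j$ of norm $1$ that vanishes at $i_1,\dots,i_{j-1}$, and an index $i_j$ at which $u_j$ has absolute value $1$. Starting from $0$, add multiples of $u_1,\dots,u_j$ so as to match $t_1,\dots,t_j$ in turn. One step changes the norm from $\rho$ to at most $2\rho+\|t\|$.
\end{proof}

\begin{lem}\label{lem:round}
Let $\Lambda\subset\R^N$ be a discrete subgroup and $0<\mu_1\le\dots\le\mu_r$. Let $W_1\subset\dots\subset W_r$ be subspaces, with $W_j$ spanned by vectors of $\Lambda$ of norm at most $\mu_j$. Let $C\ge1$, and let $c_1,\dots,c_r$ be coordinates such that, for each $j$, every $t\in\R^j$ equals $(w_{c_1},\dots,w_{c_j})$ for some $w\in W_j$ with $\|w\|\le C\|t\|$. Then for every $x\in\Lambda+W_r$ there is $z\in\Lambda$ with
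\[\|z-x\|\le CN^2\mu_r\qquad\text{and}\qquad|z_{c_j}-x_{c_j}|\le CN^2\mu_j\quad(1\le j\le r).\]
\end{lem}

\begin{proof}
Put $x^{(r)}=x$ and $W_0=0$. Given $x^{(j)}\in\Lambda+W_j$, round it to a point of $\Lambda$ with an error of at most $N\mu_j/2$, and then restore its coordinates $c_1,\dots,c_{j-1}$ by adding a vector of $W_{j-1}$. This gives $x^{(j-1)}\in\Lambda+W_{j-1}$ with $\|x^{(j-1)}-x^{(j)}\|\le CN\mu_j$. Take $z=x^{(0)}$. Then $\|z-x^{(j)}\|\le CN^2\mu_j$, and $x^{(j)}$ agrees with $x$ at $c_j$.
\end{proof}

\section{General properties of lifting}

We begin with the necessary condition behind Theorems \ref{thm:A} and \ref{thm:B}. For quadratic extensions with a relative integral basis, it is essentially contained in \cite[Lemma 4.2]{KKL}.

\begin{lem}\label{lem:gamma}
Assume that $K/F$ lifts. Let $g$ be an automorphism of $K/F$, and let $\mathfrak I$ be the ideal generated by all $gx-x$ with $x\in\co_K$. For every $\alpha\in\co_K^+$ there is $\gamma\in\co_K$ such that
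\[\gamma^2\preceq4\alpha\,g(\alpha),\qquad\gamma\equiv2\alpha\pmod{\mathfrak I},\qquad\gamma\equiv\alpha+g(\alpha)\pmod{\mathfrak I^2}.\]
If $g^2=1$, then $\gamma$ can be taken to be fixed by $g$.
\end{lem}

\begin{proof}
Write $\alpha=Q(v)$ with $v\in L\otimes\co_K$, and put $\gamma=2B(v,gv)$. The inequality is Cauchy--Schwarz. The congruences follow from $gv-v\in\mathfrak I(L\otimes\co_K)$, since $\gamma-2\alpha=2B(v,gv-v)$ and $\alpha+g(\alpha)-\gamma=Q(gv-v)$. The last claim holds because $B$ is symmetric.
\end{proof}

The following simple observation explains why unramified extensions must be set aside in the finiteness statements.

\begin{prop}\label{prop:unr}
If $K/F$ is unramified, then it lifts.
\end{prop}

\begin{proof}
By \cite[Theorem 3.3]{KKL}, $K/F$ lifts as soon as each $\alpha\in\co_K^+$ is represented by $L\otimes\co_K$ for some $\co_F$-lattice $L$ that may depend on $\alpha$. Take $L=\co_K$ with $Q(x)=\tr_{K/F}(\alpha x^2)$.

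Let $(x_i)$ and $(x_i^*)$ be $F$-bases of $K$ that are dual under the trace. The tensor $v=\sum x_i\otimes x_i^*$ is independent of the basis. Using local integral bases and $\fd_{K/F}=\co_K$, we see that $v\in L\otimes\co_K$. We have $\sum x_ix_i^*=1$, because $\sum\tr_{K/F}(yx_ix_i^*)=\tr_{K/F}(y)$ for all $y\in K$. Hence
\[Q(v)=\sum_{i,j}\tr_{K/F}(\alpha x_ix_j)x_i^*x_j^*=\alpha\sum_ix_ix_i^*=\alpha.\qedhere\]
\end{proof}

Finally, we construct the rescaling mentioned in the Introduction. From now on, let $H=n^22^n$.

\begin{lem}\label{lem:xi}
Let $\ff\subseteq\co_F$ be an ideal of norm $m\ge1$. There is a nonzero $\xi\in\ff^\vee$ such that $|\Nm\xi|\sqrt{D_F}\le1/m$ and every point of $\R^n$ is within $Hm^{-1/n}$ of $|\xi|\co_F$.
\end{lem}

\begin{proof}
Let $\mu_1\le\dots\le\mu_n$ be the successive minima of $\co_F$ for the maximum norm, so that $\prod\mu_j\le\sqrt{D_F}$. Apply Lemmas \ref{lem:pivot} and \ref{lem:round} to the flag spanned by vectors attaining these minima. We obtain $y_1,\dots,y_n>0$ with product $\sqrt{D_F}$ such that every translate of $\prod[-Hy_i,Hy_i]$ meets $\co_F$. Since $\det\ff^\vee=1/(m\sqrt{D_F})$, Minkowski's theorem gives a nonzero $\xi\in\ff^\vee$ with $|\xi_i|\le m^{-1/n}/y_i$ for all $i$.
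\end{proof}

\section{Lifting problem for Galois extensions}\label{sec:gal}

\begin{prop}\label{prop:cyc}
Fix $n$ and a prime $\ell$. Let $K/F$ run over the cyclic extensions of degree $\ell$ that lift and have $[F:\Q]=n$. Then the product $\ff$ of the primes of $F$ that ramify in $K$ has bounded norm.
\end{prop}

\begin{proof}
Suppose that $m=\Nm\ff$ tends to infinity along a sequence of such extensions. We suppress the index of the sequence and fix a nonprincipal ultrafilter on the set of indices. All limits are taken along this ultrafilter, and all assertions about the terms of a sequence are meant to hold on a set belonging to it.

\medskip
\emph{Step 1. Two lattices.}
Let $g$ generate the Galois group, and let $\sigma_1,\dots,\sigma_n$ be embeddings of $K$ that extend the $n$ embeddings of $F$. We use the coordinates $x_{i,k}=\sigma_i(g^kx)$, where $k\in\Z/\ell\Z$, and call $x_i=(x_{i,k})_k$ the $i$th \emph{block} of $x\in\R^N$. Then $g$ shifts each block cyclically. Let $U$ be the space of vectors that are constant on each block. Its orthogonal complement $U^\perp$ consists of the vectors whose blocks all have sum zero.

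Take $\xi\in\ff^\vee$ from Lemma \ref{lem:xi}. We may assume that the signs $s_i$ of $\sigma_i(\xi)$ are constant along the sequence. Put
\[s(x)=\sum_{i,k}s_ix_{i,k},\qquad A=|\xi|\co_F\subset U,\qquad Z=|\xi|\{x\in\co_K:\tr_{K/F}x=0\}\subset U^\perp.\]
Then $s(|\xi|x)=\tr_{K/\Q}(\xi x)$ and $\ell|\xi|\co_K\subseteq A+Z$. The covering radius of $A$ in $U$ tends to $0$. By \eqref{eq:diff} we have $\Nm\fd_{K/F}\le\ell^Nm^{\ell-1}$, and so
\[\det Z\ll\frac{\det(|\xi|\co_K)}{\det A}\ll\bigl(|\Nm\xi|\sqrt{D_F}\bigr)^{\ell-1}(\Nm\fd_{K/F})^{1/2}\ll m^{-(\ell-1)/2}\longrightarrow0.\]

The ideal $\mathfrak I$ of Lemma \ref{lem:gamma} lies in every ramified prime of $K$. Thus $\tr_{K/F}\mathfrak I\subseteq\ff$ and $\tr_{K/\Q}(\xi\mathfrak I)\subseteq\Z$. Multiplying the element from that lemma by $\ell$, we conclude that for every $\alpha\in A+Z$ with positive coordinates there is $\gamma\in A+Z$ with
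\begin{equation}\label{eq:key}
\gamma_{i,k}^2\le4\ell^2\alpha_{i,k}\alpha_{i,k+1}\quad\text{for all }i,k,\qquad s(\gamma)-2\ell s(\alpha)\in\Z.
\end{equation}

\medskip
\emph{Step 2. The short vectors of $Z$.}
Put $W_0=0$. For $j=1,\dots,n$, let $z_j$ be a shortest vector of $Z\setminus W_{j-1}$, let $\mu_j=\|z_j\|$, and let $W_j$ be the real span of $W_{j-1}$ and all $g^kz_j$. Since $Z\otimes\Q$ is a vector space over $\Q(\zeta)$, where $\zeta=e^{2\pi\sqrt{-1}/\ell}$ acts as $g$, we have $\dim W_j=j(\ell-1)$. The successive minima of $Z$ are therefore the $\mu_j$, each taken $\ell-1$ times.

Let $r$ be the largest index with $\mu_r\to0$; it exists because $\det Z\to0$. Let $W$ be the limit of $W_r$ in the Grassmannian, and let $Z_\infty$ be the group of limits of bounded sequences from $Z$. Then $W$ is $g$-stable and $W\subseteq Z_\infty$. If $r<n$, every point of $Z\setminus W_r$ has distance at least $\mu_{r+1}-N\mu_r\gg1$ from $W_r$. Hence $Z_\infty/W$ is discrete, and in particular countable.

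The $\zeta$-eigenspace of $g$ in $W_j\otimes\CC$ has dimension $j$ and consists of vectors of the form $(t_i\zeta^k)_{i,k}$ with $t\in\CC^n$. Apply Lemma \ref{lem:pivot} to these eigenspaces, renumber the blocks, and take real parts. For all $j\le r$ and $t\in\CC^j$, we obtain a vector $w\in W_j$ with
\begin{equation}\label{eq:interp}
w_{i,k}=\operatorname{Re}(t_i\zeta^k)\quad\text{for }i\le j,\qquad\|w\|\le2^n\|t\|.
\end{equation}
In the limit, \eqref{eq:interp} with $j=r$ also holds for $W$.

\medskip
\emph{Step 3. A vector that is long only in the first $r$ blocks.}
For $t\ge0$, let $\cB(t)$ be the set of $x\in U^\perp$ with
\[\|x_i\|\le\max(1,t/\mu_i)\quad(i\le r),\qquad\|x_i\|\le1\quad(i>r).\]
Put $P=\prod_{j\le r}\mu_j^{1-\ell}$ and $\varepsilon=(\det Z)^{1/(2N)}$. Then $\cB(\varepsilon)$ contains $\gg\varepsilon^NP/\det Z=P/\sqrt{\det Z}$ points of $Z$, whereas only $O(P)$ points of $Z$ have norm less than $3n$. So there is a least $t$ for which $\cB:=\cB(t)$ contains a point $p\in Z$ with $\|p\|\ge3n$, and $0<t\le\varepsilon\to0$. As $\frac12\cB\subseteq\cB(t/2)$, we have
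\begin{equation}\label{eq:half}
\|z\|<3n\qquad\text{for all }z\in Z\cap\tfrac12\cB.
\end{equation}

Let $J\subseteq\{1,\dots,r\}$ be the set of $i$ with $\|p_i\|\to\infty$. Then
\begin{equation}\label{eq:supp}
\text{no nonzero }w\in W\text{ vanishes on all the blocks outside }J.
\end{equation}
Otherwise we could scale $w$ to have norm $4n$, and points of $Z$ converging to $w$ would contradict \eqref{eq:half}.

For $i\in J$, the vector $\bar p_i=\lim p_i/\|p_i\|$ is nonzero with sum zero. Since $\ell$ is prime, it is not invariant under any nontrivial shift. Hence the polynomials $f$ of degree less than $\ell$ for which $f(g)\bar p_i$ has two equal coordinates lie in finitely many hyperplanes. If $J\ne\emptyset$, choose a fixed $f\in\Z[X]$ that avoids these hyperplanes for all $i\in J$, and replace $p$ by $f(g)p$. This leaves $J$ unchanged. Now $p\in O(1)\cB$, and so
\begin{equation}\label{eq:comp}
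\mu_i\|p_i\|\longrightarrow0\qquad(i\in J).
\end{equation}

Let $p^\circ\in U$ have the value $-\min p_i$ on the $i$th block, and put
\[a=\lim(p+p^\circ)\in[0,\infty]^N.\]
Each block of $a$ has minimum $0$. The blocks outside $J$ are finite. For $i\in J$, the block $a_i$ has exactly one finite coordinate, which we call $c_i$. There is also an index $i_0\le r$ with
\begin{equation}\label{eq:osc}
\max a_{i_0}>\sum_{i>r}\max a_i.
\end{equation}
This is clear if $J\neq\emptyset$. If $J=\emptyset$, then $\max a_i\le2$ for $i>r$, while $\max a_{i_0}\ge3n$ for a block with $\|p_{i_0}\|\ge3n$.

\medskip
\emph{Step 4. Positive lattice points.}
Let $V=U+W$, and consider the polyhedron
\[\Pi=\{v\in V:a+v\succeq0\}.\]
Let $\Sigma$ be the set of $v\in\Pi$ for which $a+v$ has a zero in every block. It is a union of faces of $\Pi$. Its points are the vectors $u+w$, where $w\in W$ is arbitrary and $u\in U$ has the value $-\min(a_i+w_i)$ on the $i$th block. In particular, $\Sigma$ is connected and contains $0$.

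We claim that for every $v\in\Sigma$ there are points $\alpha(v)\in A+Z$ with positive coordinates such that
\begin{equation}\label{eq:alpha}
\alpha(v)-(p+p^\circ)\longrightarrow v,\qquad\alpha(v)_{c_i}=O(\mu_i)\quad(i\in J).
\end{equation}
For $i\le r$ outside $J$, let $c_i$ be any coordinate of the $i$th block. By \eqref{eq:interp}, Lemma \ref{lem:round} applies to $Z$ and $c_1,\dots,c_r$. Write $C'=2^nN^2$ for the constant in its conclusion.

Let $v=u+w$ as above, let $\mathbf 1\in U$ be the indicator vector of the blocks outside $J$, and let $\delta>0$. Choose $a'\in A$ nearest to $p^\circ+u+\delta\mathbf 1$, and choose $w'\in W_r$ with $w'\to w$. For $i\in J$ we have $(a'+p+w')_{c_i}\to v_{c_i}=0$. By \eqref{eq:interp}, we can change $w'$ by $o(1)$ so that these coordinates become exactly $2C'\mu_i$. Round $p+w'$ to a point $z\in Z$ by Lemma \ref{lem:round}. Then $\alpha=a'+z$ satisfies
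\[C'\mu_i\le\alpha_{c_i}\le3C'\mu_i\quad(i\in J),\qquad\alpha=p+p^\circ+v+\delta\mathbf 1+o(1),\]
where the error is uniform in $\delta$. If $\delta$ tends to $0$ slowly enough, all coordinates of $\alpha$ are positive. This proves the claim.

\medskip
\emph{Step 5. The form $s$ vanishes on $\Sigma$.}
First, $\Pi$ contains no line. Indeed, the direction of such a line vanishes wherever $a$ is finite. Its $W$-component is then $0$ by \eqref{eq:supp}, and a vector of $U$ with a zero in each block is $0$. So it suffices to show that $s$ is constant on each edge, bounded or not, that lies in $\Sigma$. It will then be constant on each face in $\Sigma$, and hence zero on the connected set $\Sigma$.

Take such an edge, with direction $e\ne0$. Let $S$ be the set of coordinates at which $a+v$ vanishes along the whole edge. Then $S$ meets every block, and the vectors of $V$ that vanish on $S$ form the line $\R e$. Put
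\[S'=\{(i,k):(i,k)\in S\text{ or }(i,k+1)\in S\}.\]
If $e$ vanished on $S'$, then $g^{-1}e$ would vanish on $S$, so $g^{-1}e=\pm e$. The zero set of $e$ would then be stable under $g$ and meet every block, forcing $e=0$. Thus no nonzero vector of $V$ vanishes on $S'$. By Step 2, the group
\[\Gamma=\{h\in U+Z_\infty:h\text{ vanishes on }S'\}\]
is therefore countable.

Let $v$ run over a bounded segment of the edge, and let $\gamma(v)$ correspond to $\alpha(v)$ under \eqref{eq:key}. By \eqref{eq:comp} and \eqref{eq:alpha}, the coordinates of $\gamma(v)$ in $S'$ tend to $0$. Moreover $\|\gamma(v)_i\|\ll1+\|p_i\|$ for all $i$, so the $Z$-component of $\gamma(v)$ lies in $R\cB$ for a constant $R$ independent of $v$.

Cover $R\cB$ by a fixed finite number of labelled translates of $\frac14\cB$. For each $v$, the ultrafilter selects the label of a translate containing the $Z$-component of $\gamma(v)$. Some label is selected by uncountably many $v$. If $v$ and $v'$ both have this label, the $Z$-component of $\gamma(v)-\gamma(v')$ is bounded by \eqref{eq:half}. Its $A$-component is then bounded too, since $S'$ meets every block. Hence $\gamma(v)-\gamma(v')$ converges to an element of $\Gamma$, and \eqref{eq:key} gives
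\[2\ell s(v-v')\in s(\Gamma)+\Z.\]
The right-hand side is countable, while $v-v'$ runs over uncountably many multiples of $e$. So $s(e)=0$, as required.

\medskip
\emph{Step 6. The contradiction.}
Step 5 says that $\sum_is_i\min(a_i+w_i)=0$ for all $w\in W$. Steps 4 and 5 did not use \eqref{eq:osc}, so they also apply with $p=0$ and $J=\emptyset$. This gives $\sum_is_i\min w_i=0$. Subtracting, we get
\[\sum_{i=1}^ns_id_i=0,\qquad\text{where }d_i=\min(a_i+w_i)-\min w_i\in[0,\max a_i].\]
Let $a_{i_0}$ attain its maximum at $k_0$, and let $\rho>0$. By \eqref{eq:interp}, there is $w\in W$ with
\[w_{i_0,k}=-\rho\cos\frac{2\pi(k-k_0)}\ell,\qquad w_i=0\quad(i\le r,\ i\ne i_0).\]
Then $d_i=0$ for $i\le r$, $i\ne i_0$, and
\[d_{i_0}\ge\min\Bigl(\max a_{i_0},\ \rho\bigl(1-\cos\tfrac{2\pi}\ell\bigr)\Bigr).\]
For large $\rho$, \eqref{eq:osc} gives $d_{i_0}>\sum_{i\ne i_0}d_i$, a contradiction.
\end{proof}

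\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $\fP$ be a prime of $K$ that is ramified over $F$. Choose an element of prime order in its inertia group, and let $F'$ be its fixed field. Then $K/F'$ lifts and is totally ramified at $\fP$. By Proposition \ref{prop:cyc}, $\Nm\fP=\Nm(\fP\cap F')$ is bounded in terms of $N$. There are thus boundedly many such primes $\fP$, and their exponents in $\fd_{K/F}$ are bounded by \eqref{eq:diff}.
\end{proof}

\section{An explicit bound for quadratic extensions}\label{sec:quad}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Write $\Delta=\Delta_{K/F}$, $m=\Nm\Delta$, and $\theta=(70nH)^{-2}$. Since $(2/\theta)^{2n}<(100nH)^{4n}$, it is enough to derive a contradiction from $m\ge(2/\theta)^{2n}$.

Extend each embedding of $F$ to $K$ in one way. This makes $M=\{z\in\co_K:\tr_{K/F}z=0\}$ a lattice in $\R^n$. The index of $\co_F+M$ in $\co_K$ is $[\tr_{K/F}\co_K:2\co_F]\le2^n$, and the map $(a,z)\mapsto(a+z,a-z)$ multiplies volumes by $2^n$. Hence $\det M\le\sqrt{mD_F}$.

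Take $\xi\in\Delta^\vee$ from Lemma \ref{lem:xi}, with signs $s_i$, and put $A=|\xi|\co_F$ and $Z=|\xi|M$. Every point of $\R^n$ is within $Hm^{-1/n}\le\theta$ of $A$, and $\det Z\le m^{-1/2}\le(\theta/2)^n$. In Lemma \ref{lem:gamma} we now have $\mathfrak I=\fd_{K/F}$, so $\gamma\in\co_F$ and $\gamma\equiv\tr_{K/F}\alpha\pmod\Delta$. Applying $\tr_{F/\Q}(\xi\,\cdot\,)$, we obtain
\begin{equation}\label{eq:quad}
\Bigl\langle2\sum_is_ia_i\Bigr\rangle\le2\sum_i\sqrt{a_i^2-z_i^2}\qquad\text{for }a\in A,\ z\in Z\text{ with all }a_i>|z_i|.
\end{equation}

Let $\mu_1\le\dots\le\mu_n$ be the successive minima of $Z$, attained by independent vectors $z^{(j)}$. Let $r$ be the number of $\mu_j\le\theta$. Then $r\geq1$, since $\prod\mu_j\le(\theta/2)^n$. Let $W_j$ be the span of $z^{(1)},\dots,z^{(j)}$, put $W=W_r$, and renumber the coordinates so that the indices in Lemma \ref{lem:pivot} are $1,\dots,r$. Put $\phi(x)=2\sum s_i|x_i|$. We claim that
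\begin{equation}\label{eq:phi}
\langle\phi(x)\rangle\le\tfrac{11}{70}\qquad\text{if }x\in Z+W,\quad|x_j|\le2\theta/\mu_j\ \ (j\le r),\quad|x_j|\le H\ \ (j>r).
\end{equation}

Let $\tau_j=2H\mu_j$ for $j\le r$ and $\tau_j=4H\theta$ for $j>r$. Choose $a\in A$ with $0\le a_j-|x_j|-\tau_j\le2\theta$ for all $j$. By Lemma \ref{lem:pivot}, there is $x'\in x+W$ with $\|x'-x\|\le2H\theta$ and $|x_j'|=a_j-\tau_j$ for $j\le r$. Round $x'$ to $z\in Z$ by Lemma \ref{lem:round}. Then $\|z-x\|\le3H\theta$, and
\begin{align*}
H\mu_j&\le a_j-|z_j|\le3H\mu_j,&a_j&\le3\theta/\mu_j&&(j\le r),\\
H\theta&\le a_j-|z_j|\le8H\theta,&a_j&\le3H/2&&(j>r).
\end{align*}
In both cases $a_j^2-z_j^2\le25H^2\theta$ and $0\le a_j-|x_j|\le5H\theta$. So \eqref{eq:quad} gives $\langle\phi(x)\rangle\le10nH(\sqrt\theta+\theta)\le11/70$, proving \eqref{eq:phi}.

The parallelepiped spanned by the $z^{(j)}$ maps onto $\R^n/Z$. It can be cut into at most
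\[\prod_{j>r}\frac{2\mu_j}\theta\le\prod_{j\le r}\frac\theta{\mu_j}\]
pieces of diameter at most $n\theta$. There are more points than this in $\Z^r\times\{0\}$ whose $j$th coordinate lies in $[0,\theta/\mu_j]$ for all $j\le r$. Subtracting two of them that fall into the same piece, we find a nonzero $p\in\Z^r\times\{0\}$ with $|p_j|\le\theta/\mu_j$, and a point $z\in Z$ with $\|z-p\|\le n\theta$.

Choose $j$ with $p_j\ne0$. Let $w\in W$ have $w_j=-\frac18\operatorname{sgn}p_j$ and $w_i=0$ for the other $i\le r$, with $\|w\|\le H/8$. Then
\[\phi(p)+\phi(w)-\phi(p+w)=\pm\tfrac12.\]
But \eqref{eq:phi} applies to $z$, $w$, and $z+w$. So the left-hand side is within $33/70+4n^2\theta<1/2$ of an integer, a contradiction.

It remains to count the extensions. By class field theory, $F$ has $|\mathrm{Cl}_F[2]|-1$ totally real unramified quadratic extensions, and they lift by Proposition \ref{prop:unr}. Conversely, by the bound just proved, every quadratic extension that lifts lies in the ray class field modulo $q\co_F$, for an integer $q$ depending only on $n$. The ray class group maps onto $\mathrm{Cl}_F$ with kernel of order at most $q^n$. So it has at most $q^n|\mathrm{Cl}_F[2]|$ characters of order $2$.
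\end{proof}

\section{When the differents are principal}\label{sec:princ}

In this section $K/F$ need not be Galois. We write $\fd=\fd_{K/F}$, so that $\fd^\vee=\fd_F^{-1}\fd^{-2}$. Consider the following condition:
\begin{equation}\tag{P}
\fa^2\fd_F^{-1}=\delta\co_F\quad\text{and}\quad\fa^{-1}\fd^{-1}=\lambda\co_K
\end{equation}
for some fractional ideal $\fa$ of $F$ and some $\delta\in F^\times$, $\lambda\in K^\times$.

\begin{lem}\label{lem:P}
Each of the three assumptions in Theorem \ref{thm:C} implies $\mathrm{(P)}$.
\end{lem}

\begin{proof}
In case (1), take $\fa=\co_F$. In case (2), use Hecke's theorem that the ideal class of $\fd_F$ is a square \cite[Theorem 176]{He}. In case (3), write $K=F(\sqrt c)$. The ideal $\fd$ is generated by the differences of conjugate integers, and these lie in $F\sqrt c$. So $\fd=\sqrt c\,\fa^{-1}\co_K$ for a fractional ideal $\fa$ of $F$. Then $\Delta_{K/F}=c\fa^{-2}$, and $\fa^2\fd_F^{-1}=c(\Delta_{K/F}\fd_F)^{-1}$ is principal.
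\end{proof}

\begin{lem}\label{lem:beta}
Assume that $K/F$ lifts and satisfies $\mathrm{(P)}$. Let $\eta\in\fd^\vee$ have the same signs as $\delta$. Then there is a quadratic form
\[\beta(x)=\sum_{\sigma,\tau}\beta_{\sigma\tau}\,\sigma(x)\tau(x),\qquad\beta_{\sigma\tau}=\beta_{\tau\sigma}\in\R,\]
where $\sigma,\tau$ run over the embeddings of $K$, such that $\beta(\co_K)\subseteq\Z$ and
\[\beta_{\sigma\sigma}=\sigma(\eta),\qquad\beta_{\sigma\tau}^2\le|\sigma(\eta)\tau(\eta)|,\qquad\beta_{\sigma\tau}=0\quad\text{if }\sigma|_F\ne\tau|_F.\]
\end{lem}

\begin{proof}
The element $\delta\lambda^2$ generates $\fd^\vee$. So $\eta/(\delta\lambda^2)$ lies in $\co_K^+$, and equals $Q(v)$ for some $v\in L\otimes\co_K$. For $x\in\co_K$, the vector $\tr_{K/F}(\lambda xv)$ lies in $\fa^{-1}L$. Hence
\[\beta(x)=\tr_{F/\Q}\Bigl(\delta\,Q\bigl(\tr_{K/F}(\lambda xv)\bigr)\Bigr)\in\tr_{F/\Q}(\fd_F^{-1})\subseteq\Z.\]
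On expanding the traces, only pairs with $\sigma|_F=\tau|_F$ occur. Their coefficients are $\sigma(\delta)\sigma(\lambda)\tau(\lambda)$ times the inner product of $\sigma v$ and $\tau v$ in the Euclidean space $L\otimes_{\sigma|_F}\R$. The assertions follow from Cauchy--Schwarz.
\end{proof}

\begin{prop}\label{prop:grow}
Assume that $K/F$ is ramified, lifts, and satisfies $\mathrm{(P)}$.
\begin{enumerate}
\item The norm $\Nm\fd$ is effectively bounded in terms of $N$.
\item Let $E\subset K$ be a subfield that does not contain $F$. Then there is $x\in\co_K\setminus E$ with $\|x\|$ effectively bounded in terms of $N$ and $D_E$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Every nonzero $x\in\fd$ has $\|x\|\ge T:=(\Nm\fd)^{1/N}$. By transference, $\fd^\vee$ has covering radius $O(1/T)$. For large $T$, we can therefore find $\eta\in\fd^\vee$ with the signs of $\delta$ such that one conjugate is $\pm\frac12+O(1/T)$ and all the others are $O(1/T)$. Lemma \ref{lem:beta} gives $\beta(1)=\pm\frac12+O(T^{-1/2})$. As $\beta(1)\in\Z$, this bounds $T$.

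(2) Here the implied constants depend effectively on $N$ and $D_E$. Suppose that $\|x\|>T$ for all $x\in\co_K\setminus E$, where $T$ is large.

Let $Y\subset\R^N$ be the orthogonal complement of $E$, that is, the kernel of the real linear extension of $\tr_{K/E}$. The dual of the lattice $\fd^\vee\cap Y$ in $Y$ is the orthogonal projection of $\fd$ to $Y$. Since $\co_E$ has covering radius $O(1)$ in its span, the projection of any $x\in\co_K\setminus E$ has norm at least $T-O(1)$. By transference, $\fd^\vee\cap Y$ has covering radius $O(1/T)$ in $Y$.

Let $e=[E:\Q]$. Choose embeddings $\sigma_1,\dots,\sigma_e$ of $K$ that extend the $e$ embeddings of $E$ and satisfy
\begin{equation}\label{eq:isolate}
\sigma_j|_F\ne\sigma_1|_F\qquad(2\le j\le e).
\end{equation}
This is possible because each embedding of $E$ has at least two extensions to $EF$, and these differ on $F$.

As $K/F$ is ramified, $1\notin\fd$, so some element of $\fd^\vee$ has nonintegral absolute trace. Taking a multiple of it and applying $\tr_{K/E}$, we find $t\in\tr_{K/E}(\fd^\vee)$ with
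\begin{equation}\label{eq:third}
\langle\tr_{E/\Q}t\rangle\ge1/3.
\end{equation}
We have $\tr_{K/E}(\fd^\vee)\supseteq\tr_{K/E}(\co_K^\vee)=\co_E^\vee\supseteq\co_E$. So we may translate $t$ by $\co_E$ to arrange that $\|t\|=O(1)$ and $\sigma_j(t)\operatorname{sgn}\sigma_j(\delta)\ge1$ for all $j$.

The elements $\eta\in\fd^\vee$ with $\tr_{K/E}\eta=t$ form a coset of $\fd^\vee\cap Y$. On the corresponding coset of $Y$, the coordinates other than $\sigma_1,\dots,\sigma_e$ can be prescribed freely. Hence there is such an $\eta$ for which all these other coordinates are $O(1/T)$ and have the signs of $\delta$. Then $\sigma_j(\eta)=\sigma_j(t)+O(1/T)$, so $\eta$ has the signs of $\delta$ in every coordinate.

Restrict the form of Lemma \ref{lem:beta} to $E$, and write it as $\sum_{j,k}b_{jk}\sigma_j(x)\sigma_k(x)$ with $b_{jk}=b_{kj}$. Then $b_{jk}=\beta_{\sigma_j\sigma_k}+O(T^{-1/2})$. Using \eqref{eq:isolate}, we get
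\[b_{jk}=O(1),\qquad b_{jj}=\sigma_j(t)+O(T^{-1/2}),\qquad b_{1k}=O(T^{-1/2})\quad(k\ge2).\]
Let $\omega_1,\dots,\omega_e$ be a $\Z$-basis of $\co_E^\vee$. Since $\beta(\co_E)\subseteq\Z$, there are $c_{uv}\in\frac12\Z$ with
\[b_{jk}=\sum_{u,v}c_{uv}\,\sigma_j(\omega_u)\sigma_k(\omega_v).\]
So the numbers $2D_E^2b_{jk}$ are algebraic integers, and $\operatorname{Gal}(\overline\Q/\Q)$ permutes them through its action on the embeddings of $E$. In particular, their degrees and all their conjugates are $O(1)$. Taking norms shows that each $b_{jk}$ is either $0$ or $\gg1$ in absolute value.

For large $T$ we conclude that $b_{1k}=0$ for all $k\ge2$. The Galois action on the embeddings is transitive, so $b_{jk}=0$ for all $j\ne k$. Therefore $\beta(1)=\tr_{E/\Q}t+O(T^{-1/2})$, which contradicts \eqref{eq:third} for large $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Unramified extensions lift by Proposition \ref{prop:unr}. Conversely, suppose that $K/F$ is ramified and lifts. By Lemma \ref{lem:P}, we may apply Proposition \ref{prop:grow}.

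Start with $E=\Q$. As long as $E$ does not contain $F$, replace $E$ by $E(x)$, with $x$ as in part (2). The discriminant of $E(x)$ is effectively bounded in terms of $N$ and $D_E$, and the degree at least doubles. After at most $\log_2N$ steps, we reach a field that contains $F$. Thus $D_F$ is effectively bounded in terms of $N$. By part (1), so is $D_K=D_F^{[K:F]}\Nm\fd$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:D}]
(1) If $F$ has class number $1$, then every totally real quadratic extension of $F$ is ramified and satisfies assumption (3) of Theorem \ref{thm:C}. Now apply Hermite's theorem.

(2) Here the statement concerns ramified extensions only, since the unramified ones always lift by Proposition \ref{prop:unr}. That is, we prove that only finitely many totally real Galois quartic fields $K$ lift over a quadratic subfield $F$ \emph{over which they are ramified}. The ideal $\Delta_{K/F}$ is Galois-stable, so its square is generated by $D_K/D_F^2$. By the conductor--discriminant formula, this integer is a square if $K$ is biquadratic, and $D_F$ times a rational square if $K$ is cyclic. In both cases it is a square in $F$, so $\Delta_{K/F}$ is principal. So is $\fd_F=\sqrt{D_F}\,\co_F$, and assumption (3) holds again.
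\end{proof}

\noindent\textbf{Scope of Corollary \ref{cor:D}(2).} The finiteness asserted there is for ramified $K/F$, as in the proof above. Unramified biquadratic extensions lift, and there are infinitely many of them. The extensions in \cite[Theorem 1.3]{KKL} are all ramified.

\end{document}
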